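# Outcome-free specification of the propensity score in weighted estimation of causal effects: selection can hurt, boosting cannot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propensity score models are often built by adding terms until the treatment groups appear balanced. Such searches are widely regarded as harmless, because they do not use the outcome and because adding any fixed term to a correct model cannot increase the asymptotic variance of the weighted estimator. We show that whether they are harmless depends on the algorithm. For forward likelihood ratio selection among $K$ candidate terms, and for best subset selection by AIC, the worst-case variance inflation has exact order $K$. The worst-case coverage of the usual confidence interval tends to zero as $K$ grows. Both failures occur in randomized trials in which every candidate model is correct. In contrast, small-step boosting of a correct model, stopped at a balance tolerance, always gives an estimator that is asymptotically at least as concentrated as the initial one. This holds for every outcome regression and every bounded Donsker dictionary, including regression trees. We also bound the error of the boosted estimator under local misspecification.

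## 1 Introduction

Inverse probability weighting requires a model for the propensity score, and that model is seldom fixed in advance. Investigators typically start from a simple logistic regression and enlarge it in response to the data. Terms may be added after balance checks (Rosenbaum and Rubin, 1984; Dehejia and Wahba, 1999), by stepwise likelihood ratio tests (Imbens and Rubin, 2015, Chapter 13), or by boosting (McCaffrey et al., 2004). Confidence intervals are then commonly computed as if the weights were known.

Two arguments support this practice. First, the search uses only covariates and treatment, so that repeated attempts at balance should not bias the effect estimate (Rubin, 2001). Second, enlarging a correct propensity score model can only reduce the asymptotic variance, which makes the known-weights interval conservative (Robins et al., 1994; Rotnitzky et al., 2010). However, the second argument concerns terms chosen before the treatments are seen. Whether it survives a search is a separate question.

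The closest results concern a single preliminary test. Permutt (1990) studied one covariate in a Gaussian model. Zhao and Ding (2023) analyzed one global balance test in a randomized trial, and left the theory of procedures that select individual covariates to future work. De Chaisemartin and D'Haultfœuille (2024) showed that usual intervals are conservative conditionally on passing a symmetric convex test. Other known failures have different causes: small nonzero coefficients (Leeb and Pötscher, 2005; Belloni et al., 2014), selection aimed at significance (Berk et al., 2013), or a dimension that grows with the sample size (Su et al., 2023). For approximate balancing, Wang and Zubizarreta (2020) obtained normal limits when the remaining imbalance is negligible.

In this work, we answer the question for three algorithms. Forward selection and best subset selection can invalidate the usual interval even when the candidate list is fixed and all candidate coefficients are exactly zero. We determine the order of the worst-case loss. We then prove that greedy boosting with small steps cannot cause a loss, even over an infinite list of terms and with a tolerance that leaves first-order imbalance.

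Section 2 recalls the theory for a fixed specification. Section 3 states our results, and Section 4 works out an example in closed form. Section 5 discusses their scope. Proofs are collected in the Supplementary Material.

## 2 Review of results on the weighted estimator

### 2.1 Statistical setup

We observe $n$ independent copies of $O=(W,A,Y)\sim P_0$, where $W$ denotes covariates, $A\in\{0,1\}$ the treatment, and $Y$ the outcome. Write
$$\pi_0(w):=P_0(A=1\mid W=w),\qquad \mu_0(a,w):=E_0(Y\mid A=a,W=w),\qquad \bar\mu_a:=E_0\{\mu_0(a,W)\}.$$
The estimand is $\psi_0:=\bar\mu_1-\bar\mu_0$, which is the average treatment effect under the usual causal conditions. Its efficient influence function is
$$D_0(o):=\Big\{\frac{a}{\pi_0(w)}-\frac{1-a}{1-\pi_0(w)}\Big\}\{y-\mu_0(a,w)\}+\mu_0(1,w)-\mu_0(0,w)-\psi_0,$$
and the efficiency bound is $\sigma^2_{NP}:=E_0\{D_0(O)^2\}$ (Hahn, 1998).

The search starts from a *base model* with regressors $b(W)\in\mathbb R^p$.

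**Condition 1.** The function $b$ is bounded and includes a constant, $E_0\{b(W)b(W)^\top\}$ is invertible, and $\pi_0=\operatorname{expit}(\theta_0^\top b)$ for some $\theta_0$. Also, $E_0(Y^2)<\infty$ and $\sigma_{NP}>0$.

In a trial with a fixed randomization probability, the requirement on $\pi_0$ holds by design.

### 2.2 Definition of the weighted estimator

For a fitted propensity score $\pi$, let $\bar Y_1$ and $\bar Y_0$ be the averages of $Y$ in the two arms, with weights $1/\pi(W_i)$ and $1/\{1-\pi(W_i)\}$ normalized to sum to one. The estimator is $\psi_n(\pi):=\bar Y_1-\bar Y_0$. The *known-weights interval* is $\psi_n(\pi)\pm \Phi^{-1}(1-\alpha/2)\,\sigma_n/\sqrt n$, where
$$\sigma_n^2:=\frac1n\sum_{i=1}^n\Big\{\frac{A_i(Y_i-\bar Y_1)}{\pi(W_i)}-\frac{(1-A_i)(Y_i-\bar Y_0)}{1-\pi(W_i)}\Big\}^2 .$$

### 2.3 Large-sample behavior under a fixed specification

For functions of $W$, define
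$$\langle f,g\rangle:=E_0\big[\pi_0(W)\{1-\pi_0(W)\}f(W)g(W)\big],$$
with norm $\|\cdot\|$. Let $\Pi$ project onto the orthogonal complement of the base regressors, and set
$$h_0(w):=\frac{\mu_0(1,w)-\bar\mu_1}{\pi_0(w)}+\frac{\mu_0(0,w)-\bar\mu_0}{1-\pi_0(w)} .$$
With the true score and with the fitted base model, the asymptotic variances of $\psi_n$ are, respectively,
$$\sigma^2_{\rm known}:=\sigma^2_{NP}+\|h_0\|^2\qquad\text{and}\qquad\sigma^2_{\rm base}:=\sigma^2_{NP}+\|\Pi h_0\|^2 .$$

Now let $g_1,\dots,g_K$ be bounded candidate terms. For $S\subseteq\{1,\dots,K\}$, let $P_S$ project onto the span of $\{\Pi g_j:j\in S\}$. Adding a fixed set $S$ to the model gives asymptotic variance
$$\sigma^2_{\rm base}-\|P_Sh_0\|^2\ \le\ \sigma^2_{\rm base}\ \le\ \sigma^2_{\rm known} \tag{1}$$
(Robins et al., 1994; Lunceford and Davidian, 2004; Rotnitzky et al., 2010). Ulloa-Pérez et al. (2024, proof of Theorem 1) express the corresponding gain for matching as a projection in this inner product, and we use that representation throughout. Below, $N$ denotes a standard normal variable that is independent of everything else.

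## 3 Outcome-free searches for the propensity score model

### 3.1 Selecting terms and refitting

Let $\Lambda_n(S)$ be twice the gain in maximized log-likelihood from adding $S$ to the base model. Given $c>0$, we consider two rules.

* *Forward selection* starts from the empty set. It repeatedly adds the term that increases $\Lambda_n$ most, as long as the increase exceeds $c$. Imbens and Rubin (2015) use steps of this kind with $c=1$ and $c=2.71$.
* *Best subset selection* maximizes $\Lambda_n(S)-c|S|$. The choice $c=2$ gives AIC.

The selected model is fitted by maximum likelihood, giving $\pi_n$.

**Proposition 1** (Limit distribution after selection). *Suppose Condition 1 holds. Let $Z$ be a standard Gaussian vector in the span of $\Pi h_0,\Pi g_1,\dots,\Pi g_K$. Let $S(Z)$ be the output of the rule when $\Lambda_n(S)$ is replaced by $\|P_SZ\|^2$. Then $\sqrt n\{\psi_n(\pi_n)-\psi_0\}$ converges in distribution to the symmetric variable*
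$$L:=\sigma_{NP}N+\langle h_0,\,Z-P_{S(Z)}Z\rangle ,$$
*and $\sigma_n\to\sigma_{\rm known}$ in probability. If the $\Pi g_j$ are mutually orthogonal, then $P(|L|>t)\le P(\sigma_{\rm base}|N|>t)$ for all $t\ge0$.*

Thus selection creates no first-order bias, and it is harmless when the candidates are uncorrelated. Correlated candidates behave differently.

### 3.2 Determining the worst-case loss

For a given rule and threshold, let $\mathrm{infl}_K$ be the supremum of $\operatorname{var}(L)/\sigma^2_{\rm base}$. The supremum is over all distributions and base models satisfying Condition 1 and all lists of $K$ bounded candidates. By (1), this ratio never exceeds one for a fixed specification.

**Theorem 1** (Loss in efficiency and coverage from selection). *Fix $c>0$ and either rule.*

*(a) There is a constant $a_c>0$ such that, for every $K\ge1$,*
$$a_cK\ \le\ \mathrm{infl}_K\ \le\ (1+\sqrt K)^2/4 .$$

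*(b) For every $t<\infty$ and $\eta>0$, and all sufficiently large $K$, there is a configuration with $K$ candidates in which $P(|L|\le t\sigma_{\rm known})<\eta$.*

*The lower bound in (a) and the configurations in (b) can be realized in trials with fair-coin assignment, bounded covariates, no treatment effect, and a linear outcome model with normal errors.*

By part (b), the limiting coverage of the known-weights interval can be arbitrarily close to zero. Widening the interval by a factor that does not depend on $K$ does not repair it. Using the variance (1) of the selected model only shortens it.

The two rules fail for different reasons. In forward selection, one chance imbalance that is too small ever to be selected can break the near-ties within many groups of terms. All groups then err in the same direction. In best subset selection, the criterion can favor a spurious large coefficient for a base regressor, because that coefficient lets one term do the work of two in each of many groups.

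### 3.3 Boosting to a balance tolerance

We next consider a search that also pursues the most imbalanced term, but corrects it only slightly at each step. The terms come from a possibly infinite dictionary $\mathcal G$.

**Condition 2.** The class $\mathcal G$ of functions of $W$ is countable, uniformly bounded, closed under negation, and $P_0$-Donsker.

Any finite list of bounded terms qualifies, once negatives are included. So do regression trees with a bounded number of leaves, rational split points, and rational leaf values in $[-1,1]$.

For $u$ in the linear span of $\mathcal G$, define
$$|u|_{\mathcal G}:=\inf\Big\{\sum_j|c_j| : u=\sum_jc_jg_j,\ g_j\in\mathcal G\Big\}.$$
Let $\pi_{n,u}$ be the maximum likelihood fit of the base model with offset $n^{-1/2}u$. The remaining imbalance of a term $g$ is its score,
$$I_n(g,u):=n^{-1/2}\sum_{i=1}^n\{A_i-\pi_{n,u}(W_i)\}\,g(W_i).$$
Fix a tolerance $\lambda>0$ and deterministic step bounds $0<\nu_n'\le\nu_n\to0$.

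> **Algorithm 1** (Boosting to a balance tolerance).
> 1. Set $u=0$.
> 2. If $\sup_{g\in\mathcal G}I_n(g,u)\le\lambda$, stop and return $\pi_n:=\pi_{n,u}$.
> 3. Choose $g\in\mathcal G$ with $I_n(g,u)\ge\sup_{g'}I_n(g',u)-\nu_n$, and a step $s\in[\nu_n',\nu_n]$.
> 4. Replace $u$ by $u+sg$ and return to step 2.

The choices in step 3 may depend on the data in any measurable way.

A search is usually undertaken because the base model may be wrong, so we also allow local misspecification. For a bounded function $\delta$, let $P_{n,\delta}$ be obtained from $P_0$ by adding $n^{-1/2}\delta$ to the logit of the propensity score. This leaves $\psi_0$ unchanged. For $q$ in the span of $\mathcal G$, put
$$\sigma_q^2:=\sigma_{NP}^2+\|\Pi(h_0-q)\|^2,\qquad \beta_q:=\|\Pi(h_0-q)\|\,\|\Pi\delta\| .$$

**Theorem 2** (Guarantee when terms are added by boosting). *Suppose Conditions 1 and 2 hold. Under $P_{n,\delta}$, Algorithm 1 stops with probability tending to one, and $\sqrt n\{\psi_n(\pi_n)-\psi_0\}$ converges in distribution. The limit $L$ has a continuous law that does not depend on the choices in step 3.*

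*(a) If $\delta=0$, then $L$ is symmetric and, for every $t\ge0$,*
$$P(\sigma_{NP}|N|>t)\ \le\ P(|L|>t)\ \le\ P(\sigma_{\rm base}|N|>t).$$

*(b) For every $\delta$, every $q$ in the span of $\mathcal G$, and every $t\ge\beta_q$,*
$$P\big(|L|>t+\lambda|q|_{\mathcal G}\big)\ \le\ P\big(|\beta_q+\sigma_qN|>t\big).$$

Part (a) requires no smoothness or sparsity of the outcome regression, and no bound on the correlations within $\mathcal G$. In particular, it holds for the candidate lists constructed in Theorem 1.

Part (b) holds simultaneously for all $q$. With $q=0$, the quantity $\beta_0$ is the worst-case bias of the base estimator under misspecification of size $\|\Pi\delta\|$. An interval widened to allow for that bias therefore remains valid after boosting. For general $q$, the part of $h_0$ represented in the dictionary costs at most $\lambda|q|_{\mathcal G}$, and only the remainder contributes excess variance or misspecification bias.

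**Corollary 1** (Coverage and efficiency after boosting). *Under Conditions 1 and 2 and sampling from $P_0$, the known-weights interval computed after Algorithm 1 has limiting coverage at least $1-\alpha$. If $\Pi h_0$ lies in the closed span of $\Pi\mathcal G$, then the law of $L$ converges to $N(0,\sigma^2_{NP})$ as $\lambda\downarrow0$.*

The proof of Theorem 2 shows that the imbalance left by boosting is, in the limit, an odd and nonexpansive function of the initial imbalance. Gaussian isoperimetry then controls the tails. Freund et al. (2017) identified stagewise regression with subgradient descent, and the contraction of subgradient flows is classical (Brézis, 1973). We use a discrete version of that contraction which tolerates sampling error and a data-dependent stopping time.

## 4 Illustration of predicted gains

Take $\mathcal G=\{g,-g\}$ with $\|\Pi g\|=1$, and suppose $\Pi h_0=\omega\,\Pi g$. In the limit, boosting clips the initial imbalance to the interval $[-\lambda,\lambda]$. With $X\sim N(\langle\delta,\Pi g\rangle,1)$,
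$$L=\sigma_{NP}N+\omega\max\{-\lambda,\min(X,\lambda)\}.$$

When $\delta=0$, the excess variance over the efficiency bound is $\omega^2E\{\min(X^2,\lambda^2)\}$, compared with $\omega^2$ for the base model. The retained fraction is about $0.83$, $0.52$ and $0.19$ for $\lambda=1.645$, $1$ and $0.5$. The two bounds in Theorem 2(a) are approached as $\lambda\to0$ and $\lambda\to\infty$.

As the mean of $X$ tends to infinity, $L$ tends to $\sigma_{NP}N+\lambda\omega$. The allowance $\lambda|q|_{\mathcal G}$ in Theorem 2(b), with $q=\omega g$, therefore reflects a real shrinkage bias.

## 5 Discussion

Withholding the outcome does not by itself protect inference after a specification search. Two standard selection rules can lose a factor of order $K$ in variance, which is the largest order possible for a rule that selects among $K$ terms. Boosting with small steps retains the guarantee enjoyed by a fixed specification. When the list is short, including every term is asymptotically best by (1). Boosting is of interest when the list is too rich for this.

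Our results have three limitations. First, Theorem 1 is a worst-case statement. Its examples use nearly collinear or linearly dependent candidates, and the constant $a_c$ that we obtain is very small. It rules out a general guarantee, but does not show that large losses are typical. Second, Theorem 2 requires a base model that is correct or locally misspecified. It does not cover boosting that must learn strong confounding from a constant starting value, as in McCaffrey et al. (2004). Third, the tolerance is fixed in advance and the steps vanish on the $n^{-1/2}$ scale. We do not know whether the guarantee extends to a cross-validated tolerance or to steps that do not vanish.

---

# Supplementary Material

## S1 Preliminaries

### S1.1 Notation and cited inequalities

Stochastic orders refer to $P_0$ unless stated otherwise. Put
$$\xi_n:=n^{-1/2}\sum_iD_0(O_i),\qquad Z_n(f):=n^{-1/2}\sum_i\{A_i-\pi_0(W_i)\}f(W_i).$$
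Then $\operatorname{cov}\{Z_n(f),Z_n(g)\}=\langle f,g\rangle$, and $\xi_n$ is uncorrelated with every $Z_n(f)$. Let $\ell_n(u)$ be the maximized log-likelihood of the base model with offset $n^{-1/2}u$. It is concave in $u$.

We use three inequalities.

* **Gaussian isoperimetry** (Borell, 1975). Let $G$ be a $\sigma$-Lipschitz function of a standard Gaussian vector, with median $m$. For $s\ge0$, both $P(G>m+s)$ and $P(G<m-s)$ are at most $\Phi(-s/\sigma)$.
* **Šidák (1967).** For a centered Gaussian vector $(X_0,\dots,X_k)$, conditioning on $\{|X_j|\le t_j,\ 1\le j\le k\}$ does not decrease $P(|X_0|\le t)$.
* **Erdős (1945).** Suppose $|x_1|,\dots,|x_k|>s$. With independent fair signs, $\sum_j\pm x_j$ falls in a given closed interval of length $2s$ with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\le(k+1)^{-1/2}$.

### S1.2 Local expansions

**Lemma 1.** *Suppose Conditions 1 and 2 hold, and fix $M<\infty$. Uniformly over $|u|_{\mathcal G}\le M$ and $g\in\mathcal G$:*

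*(a) $I_n(g,u)=Z_n(\Pi g)-\langle\Pi u,g\rangle+o_P(1)$;*

*(b) $\ell_n(u)-\ell_n(0)=Z_n(\Pi u)-\tfrac12\|\Pi u\|^2+o_P(1)$;*

*(c) $\sqrt n\{\psi_n(\pi_{n,u})-\psi_0\}=\xi_n+Z_n(\Pi h_0)-\langle h_0,\Pi u\rangle+o_P(1)$;*

*(d) $\sup_w|\pi_{n,u}(w)-\pi_0(w)|=o_P(1)$.*

*Proof.* Let $f=\theta^\top b+u$, with $\theta$ in a bounded set and $|u|_{\mathcal G}\le M$. Put $\pi_f:=\operatorname{expit}(\theta_0^\top b+n^{-1/2}f)$. These functions $f$ are uniformly bounded.

Products of uniformly bounded Donsker classes are Donsker, and hence Glivenko–Cantelli (van der Vaart and Wellner, 1996, Example 2.10.8). By truncation, the uniform law of large numbers persists after multiplication by a fixed integrable function. By linearity, it holds uniformly over the present $f$.

Taylor expansion therefore gives the following, uniformly. The log-likelihood ratio of $\pi_f$ to $\pi_0$ is
$$Z_n(f)-\tfrac12\|f\|^2+o_P(1),$$
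and
$$n^{-1/2}\sum_i\{A_i-\pi_f(W_i)\}g(W_i)=Z_n(g)-\langle f,g\rangle+o_P(1).$$

For the estimator, use the expansions
$$\frac1{\pi_f}=\frac1{\pi_0}-\frac{1-\pi_0}{\pi_0}\frac f{\sqrt n}+O(n^{-1}),\qquad \frac1{1-\pi_f}=\frac1{1-\pi_0}+\frac{\pi_0}{1-\pi_0}\frac f{\sqrt n}+O(n^{-1}),$$
and the identity
$$\frac{A(Y-\bar\mu_1)}{\pi_0}-\frac{(1-A)(Y-\bar\mu_0)}{1-\pi_0}=D_0+(A-\pi_0)h_0 . \tag{S1}$$
The sum of the weights in each arm, divided by $n$, tends to one. Hence
$$\sqrt n\{\psi_n(\pi_f)-\psi_0\}=\xi_n+Z_n(h_0)-\langle h_0,f\rangle+o_P(1).$$

Let $z_b$ be the element of the span of $b$ that represents $Z_n$ on that span. The quadratic $Z_n(f)-\frac12\|f\|^2$ has a fixed negative definite Hessian in $\theta$. It is maximized over $\theta$ at $f=z_b+\Pi u$, where $\theta=O_P(1)$ uniformly in $u$. The log-likelihood is concave in $\theta$, so its maximizer differs from this value by $o_P(1)$, uniformly in $u$. This gives (d). Substituting $f=z_b+\Pi u$ into the three expansions gives (a)–(c). ∎

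## S2 Proof of Proposition 1

Apply Lemma 1 with $\mathcal G=\{\pm g_1,\dots,\pm g_K\}$. Let $z_n$ represent $Z_n$ on the span of $\Pi h_0,\Pi g_1,\dots,\Pi g_K$. Then $(\xi_n,z_n)$ converges in distribution to $(\sigma_{NP}N,Z)$.

For each $S$, part (b) and concavity show that the maximizing offset satisfies $\Pi u=P_Sz_n+o_P(1)$, and that
$$\Lambda_n(S)=\|P_Sz_n\|^2+o_P(1).$$
By part (c), the scaled error under model $S$ is $\xi_n+\langle h_0,z_n-P_Sz_n\rangle+o_P(1)$.

Sets with the same projection $P_S$ give the same fit, so ties between them are immaterial. If $P_S\ne P_{S'}$, then $\|P_Sz\|^2-\|P_{S'}z\|^2$ is a nonzero quadratic form, and it equals an integer multiple of $c$ only on a null set. Off these null sets, $P_{S(z)}$ is locally constant and is stable under small perturbations of the criteria. The convergence follows. Symmetry follows from $P_{S(-z)}=P_{S(z)}$. Part (d) and (S1) give $\sigma_n\to\sigma_{\rm known}$.

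If the $\Pi g_j$ are orthogonal, both rules select $j$ exactly when the standardized coordinate of $Z$ along $\Pi g_j$ exceeds $\sqrt c$ in absolute value. Given the selected set, $L$ is thus a centered Gaussian variable of variance at most $\sigma^2_{\rm base}$, conditioned on the unselected coordinates lying in a symmetric box. Šidák's inequality completes the proof. ∎

## S3 Proof of Theorem 1

### S3.1 The upper bound

Let $h_1$ and $Z'$ be the projections of $h_0$ and $Z$ onto the span of the $\Pi g_j$. Then $L$ is the sum of a normal variable of variance $\sigma^2_{\rm base}-\|h_1\|^2$ and the independent variable $\langle h_1,(I-P_{S(Z)})Z'\rangle$.

For any orthogonal projection $P$, the operator $I-2P$ is an isometry. Hence
$$|\langle h_1,(I-P)Z'\rangle|\le\tfrac12\big(|\langle h_1,Z'\rangle|+\|h_1\|\,\|Z'\|\big).$$
Since $E\|Z'\|^2\le K$, the second moment of the left side is at most $\|h_1\|^2(1+\sqrt K)^2/4$. This proves the upper bound.

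### S3.2 Reduction of the lower bounds to a Gaussian problem

Suppose we are given base vectors, candidates, and a unit vector $h$ in a Euclidean space. Let $W$ have independent fair-sign coordinates, and identify the $j$th basis vector with the function $2W_j$. Let $A$ be an independent fair coin, include an intercept in the base model, and put
$$Y=h(W)/4+\text{independent }N(0,1/4)\text{ noise}.$$
The identification is an isometry. Moreover, $h_0=h$, $\sigma^2_{NP}=1$, and $\sigma^2_{\rm base}\le\sigma^2_{\rm known}=2$.

Let $z$ be a standard Gaussian vector in the Euclidean space. By Proposition 1, $L=N+T$, where $T$ is the inner product of $h$ with the residual of $z$ on the base vectors and the selected candidates.

A list can be lengthened by candidates orthogonal to everything else without changing $T$. Also, $\mathrm{infl}_K\ge1$ for every $K$, as is seen by taking $h=0$. It therefore suffices to treat large $K$.

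### S3.3 Forward selection

**Construction.** Put $\tau=\sqrt c$. Take an orthonormal basis consisting of one vector $f$ and $J$ blocks. Each block consists of four vectors $e_1,\dots,e_4$, with the block index suppressed. Let
$$v=(e_2+\sqrt3e_3)/2,\qquad v'=(-\sqrt3e_2+e_3)/2 .$$
For small $\epsilon>0$, each block supplies four candidates:
$$g_1=e_1-\epsilon f+\epsilon^2e_4,\qquad g_2=e_1-\epsilon^2e_2,\qquad g_3=e_1,\qquad g_4=e_1+\epsilon^3v .$$
These $4J$ candidates are linearly independent. There are no base vectors. The vector $h$ is $J^{-1/2}$ times the sum of the vectors $e_3$ over blocks.

Write $F,Z_1,Z_2,Z_3,V,V'$ for the inner products of $z$ with $f,e_1,e_2,e_3,v,v'$. Fix $J$, and fix $z$ with $|F|<\tau$, outside the null set on which any of the comparisons below is an equality. We determine the output of the rule as $\epsilon\to0$.

**The selected model.** Call a model *admissible* if each block contributes either $\{g_1\}$ or a subset of $\{g_2,g_3,g_4\}$. Let $Q$ project onto the orthogonal complement of an admissible model. Then $Qf=f+O(\epsilon)$. Adding a candidate $g$ increases the criterion by $t(g)^2$, where
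$$t(g):=\langle z,Qg\rangle/\|Qg\| .$$

For $k=2,3,4$, we have $g_k-g_1=\epsilon f+O(\epsilon^2)$. Therefore, if a block contains $g_1$, each of its other candidates has $|t|\to|F|<\tau$. If a block contains one of $g_2,g_3,g_4$, then $|t(g_1)|\to|F|<\tau$. For small $\epsilon$, every model visited by the rule is thus admissible.

In a block with nothing selected, $Q$ fixes $e_1,\dots,e_4$. Hence
$$t(g_1)=Z_1-\epsilon F+O(\epsilon^2),\qquad t(g_2)=Z_1-\epsilon^2Z_2+O(\epsilon^4),$$
$$t(g_3)=Z_1,\qquad t(g_4)=Z_1+O(\epsilon^3).$$
If $|Z_1|<\tau$, nothing in the block is ever selected. Otherwise, the first selection from the block is:

* $g_1$, if $Z_1F<0$;
* $g_2$, if $Z_1F>0$ and $Z_1Z_2<0$;
* $g_3$ or $g_4$, if $Z_1F>0$ and $Z_1Z_2>0$.

After $g_2$, the residuals of $g_3$ and $g_4$ both have limiting direction $e_2$. After $g_3$ or $g_4$, the two remaining candidates among $g_2,g_3,g_4$ have limiting residual directions $e_2$ and $v$. Once two of these three are selected, the third has limiting residual direction $e_3$ or $v'$, according to whether the second direction was $e_2$ or $v$.

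It follows that the $e_3$-coordinate of the final residual in the block converges to the following variable $U$.

1. If $|Z_1|<\tau$ or $Z_1F<0$, then $U=Z_3$.
2. If $|Z_1|>\tau$, $Z_1F>0$ and $Z_1Z_2<0$, then $U=Z_3\,1\{\min(|Z_2|,|Z_3|)<\tau\}$.
3. If $|Z_1|>\tau$, $Z_1F>0$ and $Z_1Z_2>0$, then
$$U=\begin{cases}Z_3,&\max(|Z_2|,|V|)<\tau,\\ Z_3\,1\{|Z_3|<\tau\},&|Z_2|>\max(|V|,\tau),\\ \tfrac12V'\,1\{|V'|<\tau\},&|V|>\max(|Z_2|,\tau).\end{cases}$$

**The conditional mean.** Condition on $F\in(0,\tau)$. Cases 1 and 2 contribute nothing to the mean of $U$, by symmetry in $Z_3$. Case 3 is the event $\{Z_1>\tau,\ Z_2>0\}$. We treat its three regions in turn.

* In the first region, given $Z_2\in(0,\tau)$, the variable $Z_3$ ranges over an interval centered at $-Z_2/\sqrt3<0$. The contribution is strictly negative.
* In the second region, given $Z_2>\tau$, the contributing range of $Z_3$ is $(-\tau,\min\{\tau,Z_2/\sqrt3\})$. The contribution is nonpositive.
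* In the third region, use $Z_2=(V-\sqrt3V')/2$, so that the constraint is $0<V-\sqrt3V'<2|V|$. If $V>\tau$, this says $|V'|<V/\sqrt3$, and the contribution is zero. If $V<-\tau$, it forces $V'<0$, and the contribution is nonpositive.

Since $U$ is an odd function of $z$, we obtain
$$E(U\mid F)=-\gamma\operatorname{sign}(F)\quad\text{on }\{0<|F|<\tau\},$$
where $\gamma>0$ depends only on $c$. Given $F$, the variables $U$ are independent across blocks, and each has second moment at most $2$.

**Conclusion.** Let $p_c:=P(|F|<\tau)$ and $J\ge32/\gamma^2$. By Chebyshev's inequality, given $F$, the sum $J^{-1/2}\sum U$ exceeds $\gamma\sqrt J/2$ in absolute value with probability at least $3/4$. On $\{|F|<\tau\}$, the variable $T$ converges almost surely to this sum as $\epsilon\to0$. For sufficiently small $\epsilon$, therefore,
$$P\big(|T|>\gamma\sqrt J/2\big)\ge p_c/2. \tag{S2}$$
Thus $\operatorname{var}(L)\ge p_c\gamma^2J/8$ with $4J$ candidates, which proves (a).

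For (b), take $r$ mutually orthogonal copies of the construction. Let $h$ be $r^{-1/2}$ times the sum of their vectors $h$. The rule acts separately on the copies, so
$$L=N+r^{-1/2}(T_1+\dots+T_r),$$
with independent symmetric $T_j$. Choose $J\ge32/\gamma^2$ with $\gamma\sqrt J/2\ge t\sqrt{2r}$. Let $k$ count the indices with $|T_j|>t\sqrt{2r}$. By (S2), $k$ stochastically dominates a binomial variable with parameters $(r,p_c/2)$.

Condition on $N$, on all the $|T_j|$, and on the signs of the uncounted terms. Erdős's inequality gives
$$P(|L|\le t\sqrt2)\le E\{(k+1)^{-1/2}\}.$$
The right side tends to zero as $r\to\infty$.

### S3.4 Best subset selection

**Construction.** Fix a large dimension $d$, to be chosen below, and put $\rho=\sqrt d/4$. Each of $J$ mutually orthogonal blocks is spanned by orthonormal vectors $a,l$ and a $d$-dimensional subspace $\mathcal E$ orthogonal to both. Define the cone
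$$C:=\{xa+y:\ y\in\mathcal E,\ \|y\|\le x\}.$$
The block's candidates form a finite set of unit vectors in $C$ that includes $a$. By compactness, we can choose them so that every point of $C$ with norm at most $9\rho$ is within squared distance $c/8$ of the line spanned by some candidate. Their number depends only on $c$ and $d$.

There is one base vector, $\sum_{i=1}^J(a_i+\zeta l_i)$, where $\zeta=\sqrt c/(12\rho)$. Let $h=J^{-1/2}\sum_il_i$, and put $X:=\langle h,z\rangle\sim N(0,1)$.

For $y$ in the span of $a$ and $\mathcal E$, define
$$\chi(y):=\min_S\big\{\operatorname{dist}^2(y,\operatorname{span}S)+c|S|\big\},$$
where $S$ ranges over subsets of the block's candidates. Let $y_i$ be the component of $z$ in the span of $a_i$ and $\mathcal E_i$. The rule minimizes the penalized squared residual jointly over the subset and the coefficient $\theta$ of the base vector. The fitted coefficient $\hat\theta$ therefore minimizes
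$$\Omega(\theta):=\sum_{i=1}^J\chi(y_i-\theta a_i)+(X-\sqrt J\,\zeta\theta)^2 ,$$
and $T=X-\sqrt J\,\zeta\hat\theta$.

**Comparison of coefficients.** Let $z_{\mathcal E}$ denote the component of $z$ in a block's subspace $\mathcal E$. Call the block *typical* if $|\langle z,a\rangle|\le\rho$ and $3\rho\le\|z_{\mathcal E}\|\le5\rho$. The probability of being atypical is exponentially small in $d$. We may thus fix $d$, depending only on $c$, such that
$$\rho^2\ge4c,\qquad P(\text{atypical})\le1/8,\qquad E\big[\|z_{\mathcal E}\|^2\,1\{\text{atypical}\}\big]\le c/8 .$$

Suppose $|\theta|\le\rho$ and block $i$ is typical. Then $y_i-\theta a_i$ is at squared distance at least $\rho^2/2\ge2c$ from $C\cup(-C)$. Every subset with at most one element therefore costs at least $2c$, and so does every larger subset. By the law of large numbers, as $J\to\infty$,
$$\inf_{|\theta|\le\rho}\Omega(\theta)\ge\{7/4-o_P(1)\}\,cJ .$$

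Now take $\theta=-6\rho$. In a typical block, $y_i+6\rho a_i$ lies in $C$ and has norm at most $9\rho$, so $\chi\le9c/8$. In any block, selecting $a$ alone gives $\chi\le c+\|z_{\mathcal E}\|^2$. The mean of $\chi$ is thus at most $5c/4$. The last term of $\Omega$ equals $(X+\sqrt{cJ}/2)^2$. Hence
$$\Omega(-6\rho)\le\{3/2+o_P(1)\}\,cJ .$$

**Conclusion.** With probability tending to one as $J\to\infty$, we have $|\hat\theta|>\rho$, and so
$$|T|\ge\sqrt{cJ}/12-|X| .$$
The number of candidates is proportional to $J$. This proves both the lower bound in (a) and part (b). ∎

## S4 Supporting lemmas for Theorem 2

Let $H$ be the closed span of $\Pi h_0$ and $\Pi\mathcal G$. Enumerate $\mathcal G=\{g_1,g_2,\dots\}$ and apply Gram–Schmidt to $\Pi h_0,\Pi g_1,\Pi g_2,\dots$ to obtain an orthonormal basis $e_1,e_2,\dots$ of $H$. Let $\Pi_d$ project onto the span of the first $d$ basis vectors, or onto $H$ if there are fewer than $d$. Put
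$$z_{n,d}:=\sum_{k\le d}Z_n(e_k)e_k,\qquad \eta_{n,d}:=\sup_{g\in\mathcal G}|Z_n(\Pi g)-\langle z_{n,d},g\rangle| .$$
Note that $Z_n(\Pi h_0)=\langle z_{n,d},h_0\rangle$ almost surely for $d\ge1$.

**Lemma 2.** *For every $\epsilon>0$, $\lim_{d\to\infty}\limsup_{n\to\infty}P_0(\eta_{n,d}>\epsilon)=0$.*

*Proof.* The class $\{(a-\pi_0)g:g\in\mathcal G\}$ is Donsker. Hence $Z_n$ converges, uniformly on $\mathcal G$ and jointly with any finitely many other coordinates, to a centered Gaussian process $\mathbb Z$ with covariance $\langle\cdot,\cdot\rangle$. The set $\mathcal G$ is totally bounded in $\|\cdot\|$, and $\mathbb Z$ has bounded, uniformly continuous paths on it. By continuous mapping, $\eta_{n,d}$ converges in distribution to
$$\eta_d:=\sup_g|\mathbb Z\{(\Pi-\Pi_d)g\}| .$$

Take a finite $\rho$-net of $\mathcal G$, and take $d$ large enough that $\Pi-\Pi_d$ annihilates the net. For each $f$, the variable $\mathbb Z\{(\Pi-\Pi_d)f\}$ is the conditional expectation of $\mathbb Z(f)$ given $\mathbb Z$ on the range of $\Pi-\Pi_d$. Jensen's inequality gives
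$$E\eta_d\le E\sup_{\|g-g'\|\le\rho}|\mathbb Z(g)-\mathbb Z(g')| .$$
The supremum of a bounded Gaussian process is integrable, so the right side tends to zero as $\rho\to0$ by dominated convergence. ∎

The next lemma is deterministic. Put $\kappa:=\sup_g\|g\|$, and for $r\in H$ put $\phi(r):=\sup_g\langle r,g\rangle$.

An *$\epsilon$-step* from $r$ is a move to $r-s\Pi g$, where $0<s\le\epsilon$, $g\in\mathcal G$, and
$$\langle r,g\rangle\ge\max\{\phi(r),\lambda\}-\epsilon .$$
An *$\epsilon$-run* from $z$ is a finite, possibly empty, sequence of $\epsilon$-steps that starts at $z$ and ends at a point $r$ with $\phi(r)\le\lambda+\epsilon$. The *length* of a sequence of steps is the sum of its values of $s$.

**Lemma 3.** *Let $0<\epsilon\le\lambda/(4+2\kappa^2)$.*

*(a) If $y\in H$ and $\phi(z-y)\le\lambda/4$, then every sequence of $\epsilon$-steps from $z$ has length at most $\|y\|^2/\lambda$.*

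*(b) Suppose $\epsilon$-runs from $z$ and $\tilde z$ have lengths $\ell,\tilde\ell$ and endpoints $r,\tilde r$. Then*
$$\|r-\tilde r\|^2\le\|z-\tilde z\|^2+(4+\kappa^2)\,\epsilon\,(\ell+\tilde\ell).$$

*(c) As $\epsilon\to0$, the endpoints of $\epsilon$-runs from $z$ converge to a point $R(z)\in H$. The map $R$ is odd and $1$-Lipschitz, and $\phi\{R(z)\}\le\lambda$.*

*Proof.* (a) Track $y'=r-(z-y)$, which starts at $y$. At each step, $\langle y',g\rangle\ge\lambda-\epsilon-\lambda/4$. The step therefore reduces $\|y'\|^2$ by at least
$$2s(3\lambda/4-\epsilon)-s^2\kappa^2\ge\lambda s .$$
Summing over steps proves the claim.

(b) Interleave the two runs as follows. While neither has ended, advance the one whose current point has the larger value of $\phi$. Once one has ended, advance the other.

Suppose the point $x$ is advanced to $x-s\Pi g$ while the other run is at $\tilde x$. In either case, $\phi(\tilde x)\le\max\{\phi(x),\lambda\}+\epsilon$. Consequently,
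$$\langle x-\tilde x,g\rangle\ge\max\{\phi(x),\lambda\}-\epsilon-\phi(\tilde x)\ge-2\epsilon .$$
The squared distance between the two points thus increases by at most $4\epsilon s+\kappa^2s^2\le(4+\kappa^2)\epsilon s$. Summing over the steps of both runs proves the claim.

(c) Runs exist: take steps of size $\epsilon$ along near-maximizers as long as $\phi>\lambda$. This terminates by (a) with $y=z$.

An $\epsilon'$-run is an $\epsilon$-run whenever $\epsilon'\le\epsilon$. Parts (a) and (b) therefore show that the endpoints are Cauchy as $\epsilon\to0$. Letting $\epsilon\to0$ in (b) gives the Lipschitz property. The negative of a run is a run, so $R$ is odd. Finally, $\phi$ is continuous, so $\phi\{R(z)\}\le\lambda$. ∎

## S5 Proof of Theorem 2

Write $L_n:=\sqrt n\{\psi_n(\pi_n)-\psi_0\}$, with an arbitrary value assigned if the algorithm does not stop.

**Step 1: the algorithm follows a run.** Fix $\alpha>0$. By Lemma 2 and tightness, choose $d_0$ and then $M$ so that the event
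$$\eta_{n,d_0}\le\lambda/8,\qquad\|z_{n,d_0}\|^2\le\lambda M$$
fails with limiting upper probability at most $\alpha$.

Next fix $\epsilon$ as in Lemma 3. For every sufficiently large $d$, the event $\eta_{n,d}\le\epsilon/4$ also fails with limiting upper probability at most $\alpha$. With probability tending to one, the remainder in Lemma 1(a) is at most $\epsilon/8$ over $|u|_{\mathcal G}\le M$. Also, $\nu_n\le\epsilon/4$ for large $n$.

Work on the intersection of these events. Let $u_k$ be the iterates of Algorithm 1, and put $r_k:=z_{n,d}-\Pi u_k$. As long as the accumulated length is at most $M$, we have $|u_k|_{\mathcal G}\le M$, and so
$$\sup_g|I_n(g,u_k)-\langle r_k,g\rangle|\le3\epsilon/8 .$$

If the algorithm stops at $u_k$, then $\phi(r_k)\le\lambda+\epsilon$. If it continues with the term $g$, then
$$\langle r_k,g\rangle\ \ge\ \sup_{g'}I_n(g',u_k)-5\epsilon/8\ \ge\ \max\{\phi(r_k),\lambda\}-\epsilon ,$$
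so the move is an $\epsilon$-step.

Moreover, $\phi(z_{n,d}-z_{n,d_0})\le\eta_{n,d}+\eta_{n,d_0}\le\lambda/4$. Lemma 3(a) with $y=z_{n,d_0}$ shows that the accumulated length is still at most $M$ after this step. By induction, it never exceeds $M$.

Each step has size at least $\nu_n'$, so the algorithm stops. Its path is an $\epsilon$-run from $z_{n,d}$, with endpoint $r$, say. Compare this run with $\epsilon'$-runs from the same point, which also have length at most $M$, and let $\epsilon'\to0$. Lemma 3 gives
$$\|r-R(z_{n,d})\|^2\le2(4+\kappa^2)\,\epsilon M .$$

By Lemma 1(c), $L_n=\xi_n+\langle h_0,r\rangle+o_P(1)$ on this event. Since $M$ was chosen before $\epsilon$, and $\alpha$ was arbitrary, we conclude that for every $\rho>0$,
$$\lim_{d\to\infty}\limsup_{n\to\infty}P_0\big(|L_n-\xi_n-\langle h_0,R(z_{n,d})\rangle|>\rho\big)=0. \tag{S3}$$
We have also shown that the algorithm stops with probability tending to one, at an offset with $|u|_{\mathcal G}=O_P(1)$.

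**Step 2: the limit law.** The log-likelihood ratio of the sample under $P_{n,\delta}$ relative to $P_0$ is $Z_n(\delta)-\frac12\|\delta\|^2+o_P(1)$. The two sequences of laws are therefore contiguous, and the likelihood ratios are uniformly integrable. Hence the conclusions of Step 1 also hold under $P_{n,\delta}$.

By Le Cam's third lemma, $(\xi_n,z_{n,d})$ converges under $P_{n,\delta}$ to $(\sigma_{NP}N,\ Z+\Pi_d\delta)$, where $Z$ is standard Gaussian in the range of $\Pi_d$. Since $R$ is continuous, $\xi_n+\langle h_0,R(z_{n,d})\rangle$ converges in distribution to
$$L^{(d)}:=\sigma_{NP}N+\langle h_0,R(Z+\Pi_d\delta)\rangle .$$

By (S3) and the triangle inequality, the laws of $L^{(d)}$ form a Cauchy sequence in the Lévy–Prokhorov metric. This metric is complete, so $L^{(d)}$ converges to some $L$, and (S3) gives $L_n\rightsquigarrow L$. The law of $L$ does not involve the choices made by the algorithm.

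Each $L^{(d)}$ has a density bounded by $(2\pi\sigma_{NP}^2)^{-1/2}$, so the law of $L$ is continuous. It thus suffices to prove the tail inequalities for $L^{(d)}$.

**Step 3: the tails.** Fix $q$ in the span of $\mathcal G$, and put
$$G(x,z):=\sigma_{NP}\,x+\langle\Pi(h_0-q),R(z)\rangle .$$
By Lemma 3(c) and the Cauchy–Schwarz inequality, $G$ is odd and $\sigma_q$-Lipschitz. In particular, zero is a median of $G(N,Z)$.

The variable $G_\delta:=G(N,Z+\Pi_d\delta)$ differs from $G(N,Z)$ by at most $\beta_q$. It therefore has a median $m$ with $|m|\le\beta_q$. For $t\ge\beta_q$, Gaussian isoperimetry gives
$$P(|G_\delta|>t)\le\Phi\Big(\frac{m-t}{\sigma_q}\Big)+\Phi\Big(\frac{-m-t}{\sigma_q}\Big)=P(|m+\sigma_qN|>t)\le P(|\beta_q+\sigma_qN|>t).$$
Finally, since $\phi\circ R\le\lambda$,
$$|L^{(d)}-G_\delta|=|\langle q,R(Z+\Pi_d\delta)\rangle|\le\lambda|q|_{\mathcal G}.$$
This proves (b).

Taking $\delta=0$ and $q=0$ gives the upper bound in (a), and oddness gives symmetry. The lower bound follows by conditioning on $Z$, because $P(|\sigma_{NP}N+x|>t)$ is smallest at $x=0$. ∎

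## S6 Proof of Corollary 1

By Step 1 above, the final offset satisfies $|u|_{\mathcal G}=O_P(1)$. Lemma 1(d) and (S1) then give $\sigma_n\to\sigma_{\rm known}$ in probability. Since $\sigma_{\rm known}\ge\sigma_{\rm base}$, the coverage statement follows from Theorem 2(a) and the continuity of the law of $L$.

For the second statement, Theorem 2(b) with $\delta=0$ gives, for every $t>0$ and every $q$,
$$\limsup_{\lambda\downarrow0}P(|L|>t)\le P(\sigma_q|N|>t).$$
By assumption, $q$ can be chosen with $\sigma_q$ arbitrarily close to $\sigma_{NP}$. The lower bound and the symmetry in Theorem 2(a) complete the proof. ∎
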